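\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathfrak H}
\newcommand{\sG}{\mathfrak G}
\newcommand{\sF}{\mathfrak F}
\newcommand{\eps}{\varepsilon}
\newcommand{\rst}{\!\upharpoonright\!}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title{Defect Vectors and Scattering Matrices\\ of Open Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
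\noindent
An open quantum system with an energy dependent dissipative boundary condition
can be closed in two ways. One can couple it to its environment, or one can
freeze the energy at a value $\mu$ and dilate the resulting pseudo-Hamiltonian.
Behrndt, Malamud and Neidhardt proved that the two scattering matrices agree at
the energy $\mu$. We give a short proof of this theorem under the original
hypotheses, including the representation of scattering matrices by Weyl
functions on which it rests. The stationary scattering theory behind the original
proof is replaced by one observation: on defect vectors, Krein's resolvent formula
gives the Abel means of the adjoint wave operators in closed form.
\end{abstract}

\section{Introduction}

A quantum system which exchanges particles with its surroundings through finitely
many channels feels these surroundings as a boundary condition. In abstract terms
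one has a simple symmetric operator $A$ with equal finite deficiency indices in a
Hilbert space $\sH$, boundary maps $\Gamma_0,\Gamma_1$, a matrix Nevanlinna
function $\tau$, and the maximal dissipative operators, or pseudo-Hamiltonians,
\[
A_{-\tau(\mu)}=A^*\rst\ker\bigl(\Gamma_1+\tau(\mu)\Gamma_0\bigr),
\]
which depend on the energy $\mu$. The isolated system has the Hamiltonian
$A_0=A^*\rst\ker\Gamma_0$.

Suppose that $\tau$ is the Weyl function of a symmetric operator $T$ describing
the surroundings. Coupling $A$ to $T$ gives a self-adjoint operator
$\widetilde L$, and comparison with the decoupled operator $L_0=A_0\oplus T_0$
gives a scattering matrix $\{\widetilde S(\lambda)\}$. Alternatively, one fixes a
real $\mu$ and compares the minimal self-adjoint dilation $\widetilde K_\mu$ of
$A_{-\tau(\mu)}$ with $K_0=A_0\oplus(-i\frac{d}{dx})$. This gives a second
scattering matrix $\{\widetilde S_\mu(\lambda)\}$. The main theorem of
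J.~Behrndt, M.M.~Malamud and H.~Neidhardt in \cite[Theorem~4.8]{BMN07} states that
\begin{equation}\label{goal}
\widetilde S(\mu)=\widetilde S_\mu(\mu)
\end{equation}
at every $\mu\in\R$ where $\tau$, the Weyl function $M$ of $A$, and $(M+\tau)^{-1}$
have boundary values. Our aim is a simple and complete proof of this theorem.

The analytic content of \eqref{goal} is the formula
\begin{equation}\label{formula}
S_\Theta(\lambda)=I+2i\sqrt{\imag M(\lambda)}\,\bigl(\Theta-M(\lambda)\bigr)^{-1}
\sqrt{\imag M(\lambda)}
\end{equation}
for the scattering matrix of a pair $\{A_\Theta,A_0\}$ of self-adjoint extensions.
In \cite{BMN07} it is quoted from \cite[Theorem~3.8]{BMN08}. The proof there uses
an identification operator, a factorization of the resolvent difference, spectral
manifolds, and the stationary theory of the scattering amplitude from
\cite[\S18]{BW}. A trace class version of \eqref{formula} is proved in
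\cite{BMN17}. Related formulas are derived in \cite{MP} from a limiting absorption
principle and the Birman--Yafaev scheme, and in \cite{CKS} from a functional model.

An equivalent of \eqref{formula} was found earlier by V.M.~Adamyan and
B.S.~Pavlov \cite{AP}, whose approach is the closest to ours. In its recent
version for trace class perturbations \cite[Section~3]{Ad}, both wave operators in
$(W_-f,W_+g)$ are replaced by Abel means and Krein's formula is inserted. The
result is a singular double integral with two small parameters. Its limit is found
with the help of Hardy space projections, under additional assumptions on the
spectrum of $A_0$ and an essential bound on the boundary values of the inverse in
Krein's formula.

We also start from Abel means and Krein's formula, but we treat one
\emph{adjoint} wave operator at a time and apply it only to \emph{defect vectors}
$f\in\ker(A^*-z)$. In a spectral representation of the absolutely continuous part
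of $A_0$, the Abel mean of $e^{itA_0}e^{-itA_\Theta}f$ at the point $\lambda$ is
then an algebraic expression in $\sqrt{\imag M(\lambda)}$, $M(\lambda\pm i\eps)$
and $M(z)$. No integral is left, so the limit $\eps\downarrow0$ is taken pointwise
and needs no estimate. The limits for the two signs differ by the factor
\eqref{formula}, and defect vectors span a dense subspace because $A$ is simple.
From scattering theory we use only the classical existence of the wave operators,
which is already needed to state \eqref{goal}. Their completeness, the intertwining
property and the decomposability of the scattering operator are not used.

The individual tools are old. Explicit wave operators for additive finite rank
perturbations go back to T.~Kato \cite{Ka} and S.T.~Kuroda \cite{Ku}, see also
\cite{dB}. Passing from Abel means to resolvents is the first step of the
stationary method \cite{BE,Y}, and Abel means are expressed through Cauchy-type
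integrals in the work of V.V.~Kapustin and R.V.~Bessonov on singular spectra, see
\cite{Be}. Our contribution is the short derivation in Section~\ref{wave}. The
passage from \eqref{formula} to \eqref{goal} follows the plan of \cite{BMN07} and
uses the coupling method of \cite{DHMS}, except that a single computation covers
both $\widetilde L$ and $\widetilde K_\mu$.

Section~\ref{ext} recalls the background from extension theory and proves
\eqref{formula}. Section~\ref{coup} computes the scattering matrix of a general
coupling. In Section~\ref{energy} we specialize to $\widetilde L$ and
$\widetilde K_\mu$ and obtain \eqref{goal} in Theorem~\ref{main}.

\medskip\noindent
{\bf Notations.} All Hilbert spaces are separable, $[\cH]$ is the algebra of
bounded operators in $\cH$, and $\C_\pm$ are the open half-planes. A Nevanlinna
function is a holomorphic $Q:\C_+\to[\cH]$ with $\imag Q\ge0$. We write $\Sigma^Q$
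for the set of $\lambda\in\R$ at which
$Q(\lambda):=\lim_{\eps\downarrow0}Q(\lambda+i\eps)$ exists, and we put
$\cH_{Q(\lambda)}=\ran(\imag Q(\lambda))$. The space
$L^2(\R,d\lambda,\cH_{Q(\lambda)})$ consists of all $g\in L^2(\R,\cH)$ with
$g(\lambda)\in\cH_{Q(\lambda)}$ a.e.

\section{Self-adjoint extensions and their wave operators}\label{ext}

We first collect the standard results that will be quoted. After that we compute
the wave operators and the scattering matrix of two self-adjoint extensions.

\subsection{Boundary triplets, Weyl functions and scattering systems}\label{prelim}

Let $A$ be a densely defined closed symmetric operator in $\sH$ with
$n_+(A)=n_-(A)<\infty$. We assume that $A$ is \emph{simple}, that is, the spaces
$\ker(A^*-z)$, $z\in\C\setminus\R$, span a dense subspace. Let
$\{\cH,\Gamma_0,\Gamma_1\}$ be a \emph{boundary triplet} for $A^*$. This means that
$\cH$ is a Hilbert space, $(\Gamma_0,\Gamma_1)^\top:\dom A^*\to\cH\times\cH$ is
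linear and onto, and
\[
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),\qquad f,g\in\dom A^*.
\]
For a subspace $\Theta\subset\cH\times\cH$, for instance the graph of a matrix,
$A_\Theta$ is the restriction of $A^*$ to those $f$ for which
$\{\Gamma_0f,\Gamma_1f\}\in\Theta$.

The following facts can be found in \cite{DM} or \cite[Chapter~14]{Sch}. One has
$\dim\cH=n_\pm(A)$. The operator $A_\Theta$ is self-adjoint if and only if $\Theta$
is self-adjoint, i.e., $\dim\Theta=\dim\cH$ and $(x',y)=(x,y')$ for all
$\{x,x'\},\{y,y'\}\in\Theta$. In particular $A_0:=A^*\rst\ker\Gamma_0$ is
self-adjoint. The \emph{$\gamma$-field} $\gamma(z)=(\Gamma_0\rst\ker(A^*-z))^{-1}$
and the \emph{Weyl function} $M(z)=\Gamma_1\gamma(z)$ are holomorphic on
$\C\setminus\R$ and satisfy $M(\bar z)=M(z)^*$ and
\begin{align}
\gamma(z)&=(A_0-w)(A_0-z)^{-1}\gamma(w),\label{gam}\\
M(z)-M(w)&=(z-w)\,\gamma(\bar w)^*\gamma(z).\label{weyl}
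\end{align}
A nonreal $z$ lies in the resolvent set of $A_\Theta$ if and only if
$N_\Theta(z):=(\Theta-M(z))^{-1}$ belongs to $[\cH]$, and then Krein's formula holds:
\begin{equation}\label{krein}
(A_\Theta-z)^{-1}=(A_0-z)^{-1}+\gamma(z)N_\Theta(z)\gamma(\bar z)^*.
\end{equation}

For the rest of Section~\ref{ext} let $\Theta$ be self-adjoint. Then $N_\Theta$ is
holomorphic on $\C\setminus\R$ and $N_\Theta(\bar z)=N_\Theta(z)^*$. The equation
$x=N_\Theta(w)y$ means $\{x,y+M(w)x\}\in\Theta$, which can also be read as
$x=N_\Theta(z)(y+M(w)x-M(z)x)$. Hence
\begin{equation}\label{nid}
N_\Theta(z)-N_\Theta(w)=N_\Theta(z)\bigl(M(z)-M(w)\bigr)N_\Theta(w).
\end{equation}
Taking $w=\bar z$ in \eqref{weyl} and \eqref{nid} shows that $M$ and $N_\Theta$ are
Nevanlinna functions.

We use Fatou's theorem in its two usual forms, see \cite{Don}; the matrix case
follows by polarization. A matrix Nevanlinna function has boundary values a.e. If
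$\varrho$ is a nonnegative matrix measure with $\int(1+t^2)^{-1}d\varrho(t)$ finite,
then its Poisson integral converges a.e.\ to the density of the absolutely
continuous part of $\varrho$.

Finally, let $P^{ac}$ be the projection onto the absolutely continuous subspace
$\sH^{ac}$ of $A_0$. By the Kuroda--Birman theorem \cite[Theorem~XI.9]{RS}, wave
operators exist for any two self-adjoint operators whose resolvents differ by a
trace class operator. So by \eqref{krein} the limits
\[
W_\pm=\slim_{t\to\pm\infty}e^{itA_\Theta}e^{-itA_0}P^{ac}
\]
exist, and clearly $W_\pm^*W_\pm=P^{ac}$. A \emph{scattering matrix} of
$\{A_\Theta,A_0\}$ is a matrix function by which $W_+^*W_-$ acts in a spectral
representation of $A_0^{ac}=A_0\rst\sH^{ac}$.

\subsection{A spectral representation}

Put $Y(\lambda)=\pi^{-1/2}\sqrt{\imag M(\lambda)}$ for $\lambda\in\Sigma^M$. The next
lemma gives the familiar model of $A_0^{ac}$, in which defect vectors become Cauchy
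kernels.

\begin{lem}\label{rep}
There is a partial isometry $F$ from $\sH$ onto $L^2(\R,d\lambda,\cH_{M(\lambda)})$
with initial space $\sH^{ac}$ such that
\begin{equation}\label{F}
\bigl(F\varphi(A_0)f\bigr)(\lambda)=\varphi(\lambda)(Ff)(\lambda)
\quad\text{and}\quad
\bigl(F\gamma(z)h\bigr)(\lambda)=\frac{Y(\lambda)h}{\lambda-z}
\end{equation}
for all bounded Borel functions $\varphi$ and all $f\in\sH$, $h\in\cH$,
$z\in\C\setminus\R$.
\end{lem}

\begin{proof}
Let $E$ be the spectral measure of $A_0$ and $\sigma=\gamma(i)^*E(\cdot)\gamma(i)$.
By \eqref{weyl} and \eqref{gam},
\[
\imag M(\lambda+i\eps)=\int_\R\frac{\eps\,(1+t^2)}{(t-\lambda)^2+\eps^2}\,d\sigma(t),
\]
so by Fatou's theorem the absolutely continuous part of $\sigma$ has the density
$Y(\lambda)^2/(1+\lambda^2)$. For a finite sum $f=\sum_j\varphi_j(A_0)\gamma(i)h_j$
with bounded Borel functions $\varphi_j$ this says that
\[
(Ff)(\lambda):=\sum_j\varphi_j(\lambda)\frac{Y(\lambda)h_j}{\lambda-i}
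\qquad\text{satisfies}\qquad \|Ff\|=\|P^{ac}f\|.
\]
By \eqref{gam} these sums include all vectors $\gamma(z)h$, so they are dense. Thus
$F$ extends to a partial isometry with initial space $\sH^{ac}$, and \eqref{F}
holds. If $g\in L^2(\R,d\lambda,\cH_{M(\lambda)})$ is orthogonal to $\ran F$, then
$Y(\lambda)g(\lambda)=0$ a.e. Since $g(\lambda)\in\ran Y(\lambda)$, we get $g=0$.
\end{proof}

\subsection{Wave operators on defect vectors and the scattering matrix}\label{wave}

For $\lambda\in\Sigma^M\cap\Sigma^{N_\Theta}$ write $M_\pm(\lambda)=M(\lambda\pm i0)$
and $N_\pm(\lambda)=N_\Theta(\lambda\pm i0)$. The following lemma is the key step.

\begin{lem}\label{key}
Let $f=\gamma(z)h$, where $z\in\C\setminus\R$ and $h\in\cH$. Then for a.e.\ $\lambda$
\begin{equation}\label{W}
(FW_\pm^*f)(\lambda)=\frac{Y(\lambda)X_\pm(\lambda)h}{\lambda-z},\qquad
X_\pm(\lambda):=I+N_\pm(\lambda)\bigl(M_\pm(\lambda)-M(z)\bigr).
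\end{equation}
\end{lem}

\begin{proof}
The map $t\mapsto Fe^{-itA_\Theta}f$ is bounded and continuous. We may therefore
regard $u(t,\lambda)=(Fe^{-itA_\Theta}f)(\lambda)$ as a measurable function on
$\R^2$ which is square integrable for $(1+t^2)^{-1}dt\,d\lambda$. By Fubini's theorem
$u(\cdot,\lambda)$ is square integrable for $(1+t^2)^{-1}dt$ for a.e.\ $\lambda$, and
the vector valued integrals over $t$ below can be evaluated pointwise in $\lambda$.

For $\zeta\in\C_\pm$ we have
$(A_\Theta-\zeta)^{-1}f=i\int_0^{\pm\infty}e^{it\zeta}e^{-itA_\Theta}f\,dt$. Insert
this into \eqref{krein}, apply $F$ and multiply by $\lambda-\zeta$. By \eqref{F} the
result is
\begin{equation}\label{laplace}
i(\lambda-\zeta)\int_0^{\pm\infty}e^{it\zeta}u(t,\lambda)\,dt
=(Ff)(\lambda)+Y(\lambda)N_\Theta(\zeta)\gamma(\bar\zeta)^*f .
\end{equation}
For each $\zeta$ this holds for a.e.\ $\lambda$. Hence, for $\lambda$ outside a
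single null set, it holds for all $\zeta$ in a countable dense subset of $\C_\pm$,
and then for all $\zeta\in\C_\pm$, since both sides are continuous in $\zeta$. We may
therefore choose $\zeta=\lambda\pm i\eps$ with $0<\eps<|\imag z|$. By \eqref{F} and
\eqref{weyl}, identity \eqref{laplace} becomes
\begin{equation}\label{abel}
\eps\int_{\R_\pm}e^{-\eps|t|}e^{it\lambda}u(t,\lambda)\,dt
=Y(\lambda)\Bigl(\frac{I}{\lambda-z}
+N_\Theta(\lambda\pm i\eps)\frac{M(\lambda\pm i\eps)-M(z)}{\lambda\pm i\eps-z}\Bigr)h .
\end{equation}

Let $\eps\downarrow0$ along a sequence. The right side of \eqref{abel} converges
a.e.\ to $Y(\lambda)X_\pm(\lambda)h/(\lambda-z)$. The left side is the Abel mean of
the bounded function
\[
t\mapsto Fe^{itA_0}e^{-itA_\Theta}f=F\bigl(e^{itA_\Theta}e^{-itA_0}P^{ac}\bigr)^*f,
\]
so it converges weakly in $L^2(\R,\cH)$ to $FW_\pm^*f$. By Egorov's theorem, the weak
limit and the a.e.\ limit of a sequence in $L^2$ coincide.
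\end{proof}

Formula \eqref{formula} is now a matrix identity.

\begin{thm}\label{smat}
In the spectral representation $L^2(\R,d\lambda,\cH_{M(\lambda)})$ of $A_0^{ac}$ from
Lemma~{\rm\ref{rep}}, the system $\{A_\Theta,A_0\}$ has the scattering matrix
\[
S_\Theta(\lambda)=\Bigl(I+2i\sqrt{\imag M(\lambda)}\,N_\Theta(\lambda)
\sqrt{\imag M(\lambda)}\Bigr)\rst\cH_{M(\lambda)},\qquad
\lambda\in\Sigma^M\cap\Sigma^{N_\Theta}.
\]
\end{thm}

\begin{proof}
We omit the argument $\lambda$. By \eqref{nid}, $N_+-N_-=N_+(M_+-M_-)N_-$, and
therefore
\[
X_+-X_-=N_+(M_+-M_-)+(N_+-N_-)\bigl(M_--M(z)\bigr)=N_+(M_+-M_-)X_- .
\]
As $M_+-M_-=2\pi iY^2$, this gives $YX_+=S_\Theta YX_-$. By Lemma~\ref{key},
\begin{equation}\label{inout}
(FW_+^*f)(\lambda)=S_\Theta(\lambda)(FW_-^*f)(\lambda)\quad\text{a.e.}
\end{equation}
for all linear combinations $f$ of defect vectors. These are dense, and passing to
a.e.\ convergent subsequences extends \eqref{inout} to every $f\in\sH$. For $f=W_-g$
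with $g\in\sH^{ac}$ we obtain
$(FW_+^*W_-g)(\lambda)=S_\Theta(\lambda)(Fg)(\lambda)$ a.e.
\end{proof}

\begin{exam}
If $\cH=\C$ and $\Theta\in\R$, then $X_\pm=(\Theta-M(z))/(\Theta-M_\pm)$. Where
$\imag M(\lambda)>0$ we recover the classical expression
$S_\Theta=X_+/X_-=(\Theta-M_-)/(\Theta-M_+)$.
\end{exam}

\section{Coupled scattering systems}\label{coup}

Let $A$, $\{\cH,\Gamma_0,\Gamma_1\}$, $\gamma$ and $M$ be as in Section~\ref{prelim}.
We attach an environment to $A$ in a way that covers both closed systems from the
introduction. Let $B$ be a densely defined closed simple symmetric operator in a
Hilbert space $\sF$. Let $\{\cG,\Upsilon_0,\Upsilon_1\}$ be a boundary triplet for
$B^*$ with $\gamma$-field $\nu$ and Weyl function $m$, where $\cG$ is a subspace of
$\cH$. The case $\sF=\{0\}$, $\cG=\{0\}$ is allowed. Denote by $P$ the orthogonal
projection of $\cH$ onto $\cG$, fix $R=R^*\in[\cH]$, and define
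\begin{equation}\label{H}
H=(A^*\oplus B^*)\rst\bigl\{f\oplus g:\ \Upsilon_0g=P\Gamma_0f,\ \
\Gamma_1f+R\Gamma_0f+\Upsilon_1g=0\bigr\}.
\end{equation}
Put $H_0=A_0\oplus(B^*\rst\ker\Upsilon_0)$ and
\[
\omega(z)=R+m(z)P\in[\cH].
\]
For nonreal $z$ the matrix $M(z)+\omega(z)$ is invertible, because its imaginary part
is definite by \eqref{weyl}. Hence $-(M+\omega)^{-1}$ is a Nevanlinna function. Let
$\Omega$ be the set of $\lambda\in\R$ at which $M$, $\omega$ and $-(M+\omega)^{-1}$
all have boundary values. Its complement is a null set. Since matrix multiplication
and inversion are continuous,
\begin{equation}\label{Omega}
\Omega=\bigl\{\lambda\in\Sigma^M\cap\Sigma^\omega:\ M(\lambda)+\omega(\lambda)
\text{ is invertible}\bigr\},
\end{equation}
and on $\Omega$ the boundary value of the inverse is the inverse of the boundary value.

For $U,V\in[\cH]$ with $\imag U\ge0$, $\imag V\ge0$ and $U+V$ invertible we set
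\begin{equation}\label{Phi}
\Phi(U,V)=I-2i\begin{pmatrix}\sqrt{\imag U}\\ \sqrt{\imag V}\end{pmatrix}(U+V)^{-1}
\begin{pmatrix}\sqrt{\imag U}&\sqrt{\imag V}\end{pmatrix},
\end{equation}
regarded as an operator in $\ran(\imag U)\oplus\ran(\imag V)$.

\begin{prop}\label{coupling}
The operator $H$ is self-adjoint in $\sH\oplus\sF$ and has the following properties.
\begin{itemize}
\item[{\rm(i)}] The compression of $(H-z)^{-1}$ to $\sH$ is $(A_{-\omega(z)}-z)^{-1}$
for $z\in\C\setminus\R$. Moreover $H$ is minimal, that is, the spaces $(H-z)^{-1}\sH$,
$z\in\C\setminus\R$, span a dense subspace of $\sH\oplus\sF$.
\item[{\rm(ii)}] The space $L^2(\R,d\lambda,\cH_{M(\lambda)}\oplus\cH_{\omega(\lambda)})$
is a spectral representation of $H_0^{ac}$ in which $\{H,H_0\}$ has the scattering
matrix $\Phi(M(\lambda),\omega(\lambda))$, $\lambda\in\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
The operator $A\oplus B$ is simple. The direct sum of the two triplets is a boundary
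triplet for its adjoint, with $\gamma$-field $\gamma\oplus\nu$ and Weyl function
$\widetilde M=M\oplus m$. Define $J:\cH\to\cH\oplus\cG$ by $Jx=x\oplus Px$, so that
$J^*(x\oplus y)=x+y$. Then $H=(A\oplus B)_\Theta$ with
\[
\Theta=\bigl\{\{Jx,v\}:\ x\in\cH,\ v\in\cH\oplus\cG,\ J^*v=-Rx\bigr\}.
\]
This relation is symmetric since $R=R^*$, and its dimension is
$\dim\cH+\dim\ker J^*=\dim(\cH\oplus\cG)$. So $\Theta$ and $H$ are self-adjoint. If
$\{Jx,v\}\in\Theta$ and $y=v-\widetilde M(z)Jx$, then $J^*y=-(M(z)+\omega(z))x$. Thus
\begin{equation}\label{inv}
\bigl(\Theta-\widetilde M(z)\bigr)^{-1}=-J\bigl(M(z)+\omega(z)\bigr)^{-1}J^*.
\end{equation}

(i) For $f\in\sH$ put $x=-(M(z)+\omega(z))^{-1}\gamma(\bar z)^*f$. By \eqref{krein}
and \eqref{inv},
\[
(H-z)^{-1}(f\oplus0)=\bigl((A_0-z)^{-1}f+\gamma(z)x\bigr)\oplus\nu(z)Px .
\]
The first component is $(A_{-\omega(z)}-z)^{-1}f$, again by \eqref{krein}. The closed
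span of the spaces $(H-z)^{-1}\sH$ contains $\sH$, because $-is(H-is)^{-1}\to I$
strongly as $s\to\infty$. So it contains the second components too. These fill
$\ker(B^*-z)$, since $\gamma(\bar z)^*$ is onto. As $B$ is simple, $H$ is minimal.

(ii) We have $\imag\omega(\lambda)=(\imag m(\lambda))P$, and hence
\[
\ran\bigl(\imag\widetilde M(\lambda)\bigr)=\cH_{M(\lambda)}\oplus\cH_{\omega(\lambda)},
\qquad
\sqrt{\imag\widetilde M(\lambda)}\,J=
\begin{pmatrix}\sqrt{\imag M(\lambda)}\\ \sqrt{\imag\omega(\lambda)}\end{pmatrix}.
\]
Now apply Theorem~\ref{smat} to $A\oplus B$ and insert \eqref{inv}.
\end{proof}

\section{Dilations and energy dependent boundary conditions}\label{energy}

Let $A$ and its boundary triplet be as before. As in \cite[Section~4.2]{BMN07}, let $T$
be a densely defined closed simple symmetric operator in a Hilbert space $\sG$, and let
$\{\cH,\Upsilon_0,\Upsilon_1\}$ be a boundary triplet for $T^*$ with Weyl function
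$\tau$. We identify $\widetilde L$ and $\widetilde K_\mu$ as instances of \eqref{H} and
then compare their scattering matrices.

\subsection{The two closed systems}\label{two}

The first system consists of $L_0=A_0\oplus T_0$, where $T_0=T^*\rst\ker\Upsilon_0$, and
\[
\widetilde L=(A^*\oplus T^*)\rst\bigl\{f\oplus g:\ \Gamma_0f=\Upsilon_0g,\ \
\Gamma_1f+\Upsilon_1g=0\bigr\}.
\]
This is \eqref{H} with $B=T$, $\cG=\cH$ and $R=0$, so that $\omega=\tau$.

For the second system fix $\mu\in\Sigma^\tau$. Let $\cG=\cH_{\tau(\mu)}$, and let $b$ be
the restriction of $\imag\tau(\mu)$ to $\cG$, which is positive definite. In
$L^2(\R,\cG)$ let $G_0=-i\frac d{dx}$ on $W^1_2(\R,\cG)$, and let $G$ be its restriction
to the functions with $g(0)=0$. Then $G^*=-i\frac d{dx}$ on
$W^1_2(\R_-,\cG)\oplus W^1_2(\R_+,\cG)$. The maps
\[
\Upsilon^\mu_0g=(2b)^{-1/2}\bigl(g(0+)-g(0-)\bigr),\qquad
\Upsilon^\mu_1g=i(b/2)^{1/2}\bigl(g(0+)+g(0-)\bigr)
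\]
form a boundary triplet for $G^*$. Indeed, the values $g(0\pm)$ are arbitrary, and both
sides of Green's identity for $g,k\in\dom G^*$ equal $i(g(0+),k(0+))-i(g(0-),k(0-))$.
Clearly $G_0=G^*\rst\ker\Upsilon_0^\mu$. For $z\in\C_\pm$ the space $\ker(G^*-z)$ consists
of the functions $e^{izx}\chi_{\R_\pm}(x)\xi$, $\xi\in\cG$. Hence $G$ is simple, by
uniqueness of the Laplace transform, and its Weyl function equals $ib$ on $\C_+$.

Let $\widetilde K_\mu$ be the operator \eqref{H} for $B=G$, this triplet and
$R=\real\tau(\mu)$, and let $K_0=A_0\oplus G_0$. Here
\[
\omega(z)=\real\tau(\mu)+ibP=\tau(\mu),\qquad z\in\C_+ .
\]
So Proposition~\ref{coupling}(i) says that $\widetilde K_\mu$ is a minimal self-adjoint
dilation of $A_{-\tau(\mu)}$. Splitting the second condition in \eqref{H} along
$\cG\oplus\cG^\perp$ shows that it is exactly the dilation of
\cite[Theorem~3.2]{BMN07} with $D=-\tau(\mu)$. For Sturm--Liouville operators this
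dilation is due to Pavlov \cite{Pa}.

\subsection{Comparison of the scattering matrices}

For $z\in\C_+$ and $\mu\in\Sigma^\tau$ put
\[
N(z)=-\bigl(M(z)+\tau(z)\bigr)^{-1},\qquad Q_\mu(z)=-\bigl(M(z)+\tau(\mu)\bigr)^{-1}.
\]
Part (iii) of the next theorem is \cite[Theorem~4.8]{BMN07}. Parts (i) and (ii) give
the representatives of the scattering matrices to which that theorem refers, on the same
sets as in \cite{BMN07}.

\begin{thm}\label{main}
Let $\{\widetilde L,L_0\}$ and $\{\widetilde K_\mu,K_0\}$ be the systems from
Section~{\rm\ref{two}}, and let $\Phi$ be given by \eqref{Phi}.
\begin{itemize}
\item[{\rm(i)}] In the spectral representation
$L^2(\R,d\lambda,\cH_{M(\lambda)}\oplus\cH_{\tau(\lambda)})$ of $L_0^{ac}$, the system
$\{\widetilde L,L_0\}$ has the scattering matrix
\[
\widetilde S(\lambda)=\Phi\bigl(M(\lambda),\tau(\lambda)\bigr),\qquad
\lambda\in\Sigma^M\cap\Sigma^\tau\cap\Sigma^N.
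\]
\item[{\rm(ii)}] Let $\mu\in\Sigma^\tau$. In the spectral representation
$L^2(\R,d\lambda,\cH_{M(\lambda)}\oplus\cH_{\tau(\mu)})$ of $K_0^{ac}$, the system
$\{\widetilde K_\mu,K_0\}$ has the scattering matrix
\[
\widetilde S_\mu(\lambda)=\Phi\bigl(M(\lambda),\tau(\mu)\bigr),\qquad
\lambda\in\Sigma^M\cap\Sigma^{Q_\mu}.
\]
\item[{\rm(iii)}] Every $\mu\in\Sigma^M\cap\Sigma^\tau\cap\Sigma^N$ belongs to
$\Sigma^{Q_\mu}$ and satisfies
\[
\widetilde S(\mu)=\widetilde S_\mu(\mu).
\]
\end{itemize}
\end{thm}

\begin{proof}
Assertions (i) and (ii) are Proposition~\ref{coupling}(ii) with $\omega=\tau$ and with
$\omega\equiv\tau(\mu)$ on $\C_+$. If $\mu\in\Sigma^M\cap\Sigma^\tau\cap\Sigma^N$, then
$M(\mu)+\tau(\mu)$ is invertible by \eqref{Omega} for the first system. Hence
$\mu\in\Sigma^{Q_\mu}$ by \eqref{Omega} for the second system. Both sides in (iii) are
now equal to $\Phi(M(\mu),\tau(\mu))$.
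\end{proof}

\begin{rem}
A scattering operator determines its scattering matrix only a.e., but for a.e.\ $\mu$
the value $\widetilde S_\mu(\mu)$ can be recovered from any representative. Extend the
scattering matrices by the identity to $\cH\oplus\cH$. They are then still given by
\eqref{Phi}, which is continuous in $(U,V)$. The measurable function
$\lambda\mapsto M(\lambda)$ is approximately continuous at a.e.\
$\mu\in\Sigma^M\cap\Sigma^\tau\cap\Sigma^N$. At each such point
$\widetilde S_\mu(\mu)$ is the approximate limit of $\widetilde S_\mu(\lambda)$ as
$\lambda\to\mu$, and approximate limits ignore null sets.
\end{rem}

\end{document}
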